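\documentclass[11pt,reqno]{amsart}
\usepackage[matrix,arrow]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ma}{\mathcal}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\title[On Lagrangian tori in symplectic varieties]
{On Lagrangian tori and almost holomorphic fibrations of symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14E30, 14D06}

\begin{abstract}
We answer Beauville's question on Lagrangian tori for singular projective
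symplectic varieties. A Lagrangian torus in the smooth locus is always the
image of a fiber of a Lagrangian fibration on a quasi-\'etale cover. No cover
is needed for irreducible symplectic varieties, while for primitive ones a
cover can be needed exactly from dimension six on. We also show that every
almost holomorphic fibration of a projective symplectic variety is induced by
an equidimensional morphism.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $X$ be a normal complex projective variety of dimension $2n$.
Assume that the smooth locus $X_{\reg}$ carries a holomorphic symplectic form
$\sigma$ which extends holomorphically to a resolution of $X$. We then call $X$
a \emph{symplectic variety} \cite{Bea00}. It is said to be:
\begin{enumerate}[$\circ$]
\item \emph{primitive}, if $H^1(X,\ol_X)=0$ and
$H^0(X_{\reg},\Omega^2)=\C\sigma$;
\item \emph{irreducible}, if on every quasi-\'etale cover of $X$ (that is,
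finite and \'etale in codimension one) the algebra of reflexive forms is
generated by $\sigma$.
\end{enumerate}
Irreducible symplectic varieties are primitive. Both classes are singular
versions of hyperk\"ahler manifolds: the first one has the same moduli theory
\cite{BL}, and the second one appears in the decomposition theorem \cite{HP}.

A \emph{Lagrangian torus} in $X$ is a subvariety $L\subset X_{\reg}$,
isomorphic to an abelian variety of dimension $n$, with $\sigma_{|L}=0$. The
deformations of $L$ fiber an analytic neighborhood of $L$, and one would like
this fibration to be global.

\medskip

\noindent{\bf Question.} Is every Lagrangian torus in $X$ a fiber of a
Lagrangian fibration $X\to B$?

\medskip

For hyperk\"ahler manifolds this is a question of Beauville
\cite[Question 6]{Bea11}, and the answer is positive. The non-projective case is
due to Greb, Lehn and Rollenske \cite{GLR}. In the projective case, their work
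together with that of Hwang and Weiss \cite{HW} gives an almost holomorphic
fibration, and Matsushita \cite{Mat} showed that it is holomorphic. See also
\cite{Ame,GLR2} for dimension four.

As far as we know, the question was open for both classes of singular
varieties. The theorem of Hwang and Weiss needs a simply connected manifold,
and Matsushita's argument runs a minimal model program in which every model is
smooth. The closest singular result is due to Kamenova and Lehn
\cite[Theorem 4.6]{KL}: if a primitive symplectic variety is already known to
have a non-trivial almost holomorphic fibration, then this becomes a Lagrangian
fibration on some birational model.

Our main result treats all symplectic varieties at once.

\begin{thm}\label{main}
Let $X$ be a projective symplectic variety and let $L\subset X_{\reg}$ be a
Lagrangian torus. Then there exist a quasi-\'etale cover $X_L\to X$ and an
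equidimensional Lagrangian fibration $X_L\to B$, one of whose fibers is mapped
isomorphically onto $L$.

The degree of $X_L\to X$ is the number of deformations of $L$ through a general
point of $X$.
\end{thm}

This gives the answer to the Question for both classes.

\begin{cor}\label{answer}
Let $X$ be a projective symplectic variety. Assume either that $X$ is
irreducible, or that $X$ is primitive and $\dim X\leq 4$. Then every Lagrangian
torus in $X$ is a fiber of a Lagrangian fibration $X\to B$.
\end{cor}

The bound is sharp: in every even dimension at least six there is a primitive
counterexample with terminal quotient singularities (see Example \ref{cyclic}).

\medskip

One step of the proof holds for arbitrary fibrations. It extends Matsushita's
theorem to singular varieties, and shows that the birational modification in
\cite{KL} is not needed.

\begin{thm}\label{holo}
Let $X$ be a projective symplectic variety and let $q\colon X\dasharrow B$ be an
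almost holomorphic fibration. Then there exists an equidimensional morphism
$X\to B'$, onto a normal projective variety, with the same general fibers as
$q$.
\end{thm}

No assumption of $\Q$-factoriality is made. Applied to Campana's quotient
\cite{Cam}, Theorem \ref{holo} shows that geometric quotients in the sense of
\cite{BCD} always exist on a symplectic variety.

\begin{cor}\label{quotient}
Let $X$ be a projective symplectic variety, and let $V\subset\Chow(X)$ be an
irreducible closed subset whose cycles have connected support and cover $X$.
Then there exists a morphism $X\to B$ such that two points lie in the same fiber
if and only if they are joined by a chain of cycles of $V$.
\end{cor}

To prove Theorem \ref{holo}, we view the indeterminacy locus of $q$ as the base
locus of the divisors coming from $B$, and we bound it from below by
subvarieties which sweep it out. This technique is used by Bonavero, Casagrande
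and Druel \cite[Proposition 1]{BCD} for families of rational curves. Here it
shows that the base locus is coisotropic, and this turns out to contradict the
Fujiki relation. To prove Theorem \ref{main}, we combine Theorem \ref{holo} with
the monodromy argument of Hwang and Weiss. The branch divisors which that
argument does not control are contracted, and then excluded by studying
symplectic reflections. We do not deform $X$, and we do not consider
non-projective varieties.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Set-up on symplectic varieties and their fibrations}

\noindent All symplectic varieties are projective. They have canonical
singularities and trivial canonical class. Quasi-\'etale covers, small
modifications and images by birational contractions of symplectic varieties are
again symplectic.

A \emph{fibration} is a surjective morphism with connected fibers onto a normal
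projective variety. An \emph{almost holomorphic fibration} is a dominant
rational map $q\colon X\dasharrow B$ to a normal projective variety which
restricts to a proper morphism with connected fibers $X^0\to B^0$ between dense
open subsets. We say that $q$ is \emph{induced} by a fibration $f$ if $q$ and $f$
have the same general fibers.

We will use the following known results on a symplectic variety $X$ of
dimension $2n$.
\begin{enumerate}[(a)]
\item For every morphism $T\to X$ with $T$ smooth there is a functorial
pull-back of $\sigma$ to $T$, even if the image lies in the singular locus
\cite{Keb}. A subvariety is \emph{isotropic} if $\sigma$ vanishes on its smooth
locus. There is a finite stratification of $X$ by smooth subvarieties, with open
stratum $X_{\reg}$, such that $\sigma$ is non-degenerate on every stratum
\cite[\S 2]{Kal}.

\item Let $X$ be primitive. Then $\sigma$ defines a class in $H^2(X,\C)$, which
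we normalize by $\int_X(\sigma\bar\sigma)^n=1$. For a divisor class $a$ set
$Q(a):=\frac n2\int_X a^2(\sigma\bar\sigma)^{n-1}$. The form $Q$ has signature
$(1,\rho_X-1)$, and the Fujiki relation gives
\begin{equation}\label{fujiki}
\int_X(a+s\sigma+t\bar\sigma)^{2n}=\binom{2n}{n}\,(Q(a)+st)^n
\quad\text{for all }s,t\in\C
\end{equation}
(see \cite{Sch} and \cite[\S 5]{BL}).

\item Let $X$ be primitive and let $X\to B$ be a fibration with
$0<\dim B<2n$. Then $\dim B=n$, and every irreducible component of every fiber
is isotropic of dimension $n$ (see \cite{Sch} and \cite[Theorem 2.8]{KL}).

\item Let $X$ be $\Q$-factorial and let $D$ be an effective divisor whose Iitaka
dimension $\kappa(D)$ equals Nakayama's numerical dimension $\kappa_\sigma(D)$.
Then there is a birational contraction $\varphi\colon X\dasharrow X'$, with $X'$
$\Q$-factorial, such that $\varphi_*D$ is semiample and $\varphi$ is an open
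immersion outside the stable base locus of $D$. Indeed, for small
$\varepsilon>0$ the klt pair $(X,\varepsilon D)$ has a good minimal model
\cite[Theorem 4.3]{GL}, so a minimal model program with scaling terminates
\cite[Proposition 2.5]{Lai}, and it contracts only $D$-negative curves.

\item Call a symplectic variety \emph{split} if it is a product
$Y_0\times Y_1\times\cdots\times Y_r$, where $Y_0$ is an abelian variety
(possibly a point) and $Y_1,\dotsc,Y_r$ are irreducible symplectic. Then $X$ has
a split quasi-\'etale cover \cite[Theorem 1.5]{HP}. On a split variety the
symplectic form is a sum $\sigma_0+\cdots+\sigma_r$ of symplectic forms of the
factors.
\end{enumerate}

We need an equivariant form of (e).

\begin{lemma}\label{galois}
Every quasi-\'etale cover of a symplectic variety $X$ is dominated by a split
Galois quasi-\'etale cover $Y_0\times\cdots\times Y_r$ of $X$, on which each
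element of the Galois group acts by an automorphism of $Y_0$ and by isomorphisms
$Y_i\to Y_{\tau(i)}$, for a permutation $\tau$ of $\{1,\dotsc,r\}$. If $X$ is
split, this cover can be taken to be a product of covers of its factors.
\end{lemma}
\begin{proof}
Quasi-\'etale covers correspond to subgroups of finite index of
$\Pi:=\pi_1(X_{\reg})$. Take a split cover $X'$ (with $X'=X$ if $X$ is split),
and let $\Pi_0\times\cdots\times\Pi_r$ be the corresponding subgroup. Choose a
normal subgroup $N\subset\Pi$ of finite index, contained in this product and in
the subgroup of the given cover. Set $N_i:=N\cap\Pi_i$. The subgroups
$\prod N_i\subset N\subset\prod\Pi_i$ give covers $Y\to X''\to X'$, and $Y$ is a
product of covers of the factors of $X'$. In particular $Y$, $X''$ and $X'$ have
the same reflexive forms.

Let $T_0,\dotsc,T_r$ be the foliations on $X''$ coming from the factors. Then
$T_0$ is the $\sigma$-orthogonal of the common kernel of all $1$-forms. The
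$2$-forms whose kernel contains $T_0$ are the linear combinations of
$\sigma_1,\dotsc,\sigma_r$, and $T_1,\dotsc,T_r$ are the minimal non-zero
orthogonals of their kernels. Hence the Galois group of $X''$ preserves $T_0$
and permutes the other $T_i$'s, and so does $\Pi$ on the universal cover of
$X_{\reg}$.

On this universal cover, $N_i$ is the set of elements of $N$ which map a general
leaf of $T_i$ to itself. So conjugation by $\Pi$ permutes the $N_i$'s, and
$Y\to X$ is Galois. Its group permutes the foliations $T_i$ and fixes $T_0$, so
it acts as stated.
\end{proof}

Let $q\colon X\dasharrow B$ be an almost holomorphic fibration and let $H$ be a
general very ample divisor on $B$. We call the closure $D$ of
$q^{-1}(H\cap B^0)$ a \emph{divisor associated to $q$}. It is Cartier on $X^0$
and disjoint from a general fiber. The system $|D|$ has no fixed component, and
no base point in $X^0$. A section of $\ol_X(mD)$, seen as a rational function,
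is regular and hence constant on a general fiber. Therefore, for all $m\geq 1$,
the map defined by $|mD|$ has the same general fibers as $q$.

\begin{lemma}\label{product}
Let $q$ be an almost holomorphic fibration of a split symplectic variety
$Y=Y_0\times\cdots\times Y_r$. Then the general fibers of $q$ are the products of
the general fibers of almost holomorphic fibrations $q_i$ of the $Y_i$'s.
Moreover $q_0$ is induced by the quotient by an abelian subvariety.
\end{lemma}
\begin{proof}
Let $D$ be a divisor associated to $q$. The resolutions of $Y_1,\dotsc,Y_r$ have
irregularity zero, so $D$ is linearly equivalent to a sum of pull-backs of Weil
divisors $D_i$ on $Y_i$, and $H^0(Y,D)=\bigotimes H^0(Y_i,D_i)$. Thus the map
defined by $|D|$ is the product of the maps $q_i$ defined by $|D_i|$, followed by
a Segre embedding. It is defined along its general fiber, which is irreducible
and complete, so the same holds for each $q_i$.

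The system $|D_0|$ is the pull-back of an ample system on a quotient $Y_0/K$ by
an abelian subvariety. A general fiber of $q_0$ is then a union of translates of
$K$, and it is disjoint from a general member of $|D_0|$. So it is a single
translate.
\end{proof}

\begin{lemma}\label{two}
Let $f\colon X\to B$ and $f'\colon X\to B'$ be Lagrangian fibrations of a
primitive symplectic variety. Then either $f$ and $f'$ have the same fibers, or
$f'$ maps a general fiber of $f$ onto $B'$.
\end{lemma}
\begin{proof}
Let $\ell,\ell'$ be pull-backs of ample classes. By \eqref{fujiki} they are
isotropic for $Q$, and $\ell^n\cdot\ell'^n$ is a positive multiple of
$Q(\ell,\ell')^n$. If $Q(\ell,\ell')=0$, the signature of $Q$ forces $\ell$ and
$\ell'$ to be proportional, so $f$ and $f'$ contract the same curves. Otherwise
$\ell'^n$ has non-zero degree on a general fiber of $f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
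\section{The base locus of an almost holomorphic fibration}

\noindent Let $X$ be a $\Q$-factorial primitive symplectic variety of dimension
$2n$. Let $q\colon X\dasharrow B$ be an almost holomorphic fibration with
$0<\dim B<2n$, and let $D$ be an associated divisor.

On a resolution of the map $q$, the pull-back of $D$ does not dominate $B$, so
it is bounded above by the pull-back of an ample divisor on $B$. This gives
$h^0(X,mD+A)=O(m^{\dim B})$ for every ample $A$, hence
$\kappa(D)=\kappa_\sigma(D)=\dim B$. Let $\varphi\colon X\dasharrow X'$ be given
by (d). It is an isomorphism in codimension one, because $|D|$ has no fixed
component, and it embeds $X^0$ in $X'$. The divisor $D':=\varphi_*D$ defines a
fibration $f'\colon X'\to B'$ with the same general fibers as $q$, and $f'$ is
Lagrangian by (c). This much is essentially \cite[Theorem 4.6]{KL}.

We replace $D$ by a multiple, so that $D$ is Cartier, the base locus $S$ of $|D|$
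is its stable base locus, and $D'=f'^*H$ with $H$ very ample. Take a common
resolution:
$$
\xymatrix{ & W\ar[dl]_{\mu}\ar[d]^{\nu}\ar[dr]^{h} & \\
X\ar@{-->}[r]_{\varphi} & X'\ar[r]_{f'} & B' }
$$
Since $S\cap X^0=\emptyset$, we have
\begin{equation}\label{vertical}
h(\mu^{-1}(S))\neq B'.
\end{equation}
By (a) and (c), $\sigma$ vanishes on every subvariety of a fiber of $h$.

\begin{prop}\label{coisotropic}
Let $S_0$ be an irreducible component of $S$, of codimension $c$ in $X$. Then
$c\leq n$, $S_0$ meets $X_{\reg}$, and $\sigma^{n-c}$ does not vanish identically
on $S_0$.
\end{prop}
\begin{proof}
The closure $\Gamma\subset X\times B'$ of the graph of $f'\circ\varphi$ is the
blow-up of the base ideal of $|D|$. So the inverse image of $S$ in $\Gamma$ has
pure dimension $2n-1$. Let $E$ be one of its components which dominates $S_0$.

By \eqref{vertical}, the image of $E$ in $B'$ has dimension at most $n-1$. Hence
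the fibers of $E\to B'$ have dimension at least $n$. They embed in $X$, and they
are isotropic, being images of subvarieties of fibers of $h$. Thus the tangent
space of $S_0$ at a general point contains an isotropic subspace of dimension
$n$.

By (a), the stratum containing a general point of $S_0$ must then have dimension
$2n$. So this point lies in $X_{\reg}$, and the tangent space of $S_0$ there is
coisotropic. The rank of $\sigma$ on a coisotropic subspace of codimension $c$
is $2(n-c)$.
\end{proof}

Thus a non-empty base locus is detected by an intersection number which involves
$\sigma$. We now compute this number in a second way.

\begin{prop}\label{empty}
The base locus $S$ is empty.
\end{prop}
\begin{proof}
Assume the contrary, and let $c\leq n$ be the codimension of $S$. Let $A$ be an
ample divisor on $X$, and set $A':=\varphi_*A$ and $M:=h^*H$. We compare the
numbers
\begin{gather*}
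I:=\int_X D^cA^c(\sigma\bar\sigma)^{n-c},\qquad
I':=\int_{X'}D'^cA'^c(\sigma\bar\sigma)^{n-c},\\
J:=\int_W M^c(\mu^*A)^c(\sigma\bar\sigma)^{n-c}.
\end{gather*}

\noindent\emph{Step 1: $I>J$.}

Since $S$ has codimension $c$, general members $D_1,\dotsc,D_c$ of $|D|$ meet
properly. Let $M_1,\dotsc,M_c$ be the corresponding members of the free system
$|M|$. As cycles,
$$D_1\cdots D_c=\mu_*(M_1\cdots M_c)+\sum_j m_jS_j,$$
where the $S_j$'s are the components of $S$ of codimension $c$, and $m_j>0$. So
$I-J=\sum_j m_j\int_{S_j}A^c(\sigma\bar\sigma)^{n-c}$. If we represent $A$ by a
Fubini--Study form, each integrand is non-negative, and it is positive wherever
$\sigma^{n-c}\neq 0$ on $S_j$. We conclude by Proposition \ref{coisotropic}.

\medskip

\noindent\emph{Step 2: $J=I'$.}

We have $I'=\int_W M^c(\nu^*A')^c(\sigma\bar\sigma)^{n-c}$, and
$(\nu^*A')^c-(\mu^*A)^c$ is divisible by the class of $\nu^*A'-\mu^*A$. This
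divisor is supported in $\mu^{-1}(S)$. Let $E$ be one of its components, and let
$\eta$ be a Fubini--Study form representing $H$. It is enough to show that
$h^*\eta^c\wedge\sigma^{n-c}$ vanishes on $E$.

At a general point $w\in E$, let $U$ be the space of linear forms on $T_wE$ which
vanish on the kernel of $d(h_{|E})$. By \eqref{vertical}, $\dim U\leq n-1$. This
kernel is isotropic, so $\sigma_{|T_wE}$ belongs to the ideal generated by $U$ in
the exterior algebra. The same holds for $h^*\eta$. Hence
$h^*\eta^c\wedge\sigma^{n-c}$ belongs to the ideal generated by
$\bigwedge^nU=0$.

\medskip

\noindent\emph{Step 3: $I=I'$.}

Let $a$ be a divisor on $X$ and $a':=\varphi_*a$. The difference
$\mu^*a-\nu^*a'$ is exceptional both for $\mu$ and for $\nu$. By the projection
formula,
$$\int_X a^2(\sigma\bar\sigma)^{n-1}
=\int_W\mu^*a\cdot\nu^*a'\cdot(\sigma\bar\sigma)^{n-1}
=\int_{X'}a'^2(\sigma\bar\sigma)^{n-1}.$$
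So $\varphi_*$ preserves $Q$. By \eqref{fujiki} it preserves every intersection
number between divisors, $\sigma$ and $\bar\sigma$.

\medskip

The three steps contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holo}]
Assume first that $X$ is primitive. We may suppose $0<\dim B<2n$. Let $D$ be a
divisor associated to $q$. By \cite{BCHM} there is a small $\Q$-factorialization
$\pi\colon X_1\to X$ such that $-D_1$ is $\pi$-nef, where $D_1$ is the strict
transform of $D$. Now $D_1$ is associated to the almost holomorphic fibration
$q\circ\pi$, so it is semiample by Proposition \ref{empty}. It therefore has
degree zero on all curves contracted by $\pi$, and the fibration that it defines
factors through $X$. This fibration induces $q$, and it is equidimensional by
(c).

By Lemma \ref{product}, the statement follows for split varieties.

In general, let $Y\to X$ be a split Galois quasi-\'etale cover, with group
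$\Gamma$. The connected components of the inverse images of the general fibers
of $q$ are the general fibers of an almost holomorphic fibration of $Y$, hence
of an equidimensional fibration $f\colon Y\to B_Y$. For $\gamma\in\Gamma$, the
image of $(f,f\circ\gamma)$ is birational onto each factor of $B_Y\times B_Y$. It
is also finite over each factor, because $f$ is equidimensional. So it is the
graph of an automorphism. Thus $\Gamma$ acts on $B_Y$, and
$X\to B_Y/\Gamma$ is the required morphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quotient}]
By \cite{Cam}, there is an almost holomorphic fibration whose very general fibers
are equivalence classes for chains of cycles of $V$. By Theorem \ref{holo} it is
induced by an equidimensional fibration $f\colon X\to B$. A very general cycle of
$V$ lies in a fiber of $f$, hence so does every cycle of $V$.

For the converse we argue as in \cite[Lemma 1]{BCD}. Since $f$ is equidimensional
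and $B$ is normal, $f$ is universally open, so $X\times_BX$ is irreducible. The
pairs of points joined by a chain of length at most $m$ form a closed subset
$R_m$ of $X\times X$. The union of the $R_m$'s contains the very general point of
$X\times_BX$, so one of them contains $X\times_BX$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The family of deformations of a Lagrangian torus}

\noindent Let $L$ be a Lagrangian torus in a symplectic variety $X$ of dimension
$2n>0$. Its normal bundle $N_L\cong\Omega^1_L$ is trivial. Its deformations are
Lagrangian and unobstructed (see \cite[\S 8]{DM} or \cite[\S 3]{GLR}; the
argument involves only a neighborhood of $L$). So $[L]$ has a smooth irreducible
Zariski open neighborhood $V$ in the Hilbert scheme, of dimension $n$, which
parametrizes Lagrangian tori $L_v$, and in the universal family
$$
\xymatrix{ Z\ar[d]_{p}\ar[r]^{e} & X \\ V & }
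$$
the morphism $e$ is \'etale. As $e$ is injective on each fiber of $p$, it embeds
an analytic neighborhood of that fiber. In particular
\begin{equation}\label{disjoint}
L_v\cap L_{v'}=\emptyset\quad\text{for }v'\neq v\text{ close to }v.
\end{equation}

We denote by $d=d(X,L)$ the degree of $e$, and by $X_L$ the normalization of $X$
in the function field $\C(Z)$. By Zariski's main theorem, $Z$ is an open subset
of $X_L$. Neither $d$ nor $X_L$ changes if $L$ is replaced by another $L_v$.

\begin{remark}\label{cover}
Let $Y\to X$ be a quasi-\'etale cover. It is \'etale over $X_{\reg}$, so a
connected component $L'$ of the inverse image of $L$ is a Lagrangian torus. Its
universal family is birational to a component of $Z\times_XY$. Hence
$d(Y,L')\leq d(X,L)$, and $Y_{L'}$ dominates $X_L$. In particular, if
$Y_{L'}\to Y$ is quasi-\'etale, then so is $X_L\to X$.
\end{remark}

Let $\wt X\to X$ be the Galois closure of $X_L\to X$, with group $G$. Let
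$\Sigma$ be the set of the $d$ embeddings of $\C(Z)$ in $\C(\wt X)$ over $\C(X)$;
the group $G$ acts transitively on it. Each $\alpha\in\Sigma$ gives a rational
map $p_\alpha\colon\wt X\dasharrow V$, with $p_{g\alpha}=p_\alpha\circ g^{-1}$,
and a Lagrangian foliation $\ma F_\alpha:=\ker dp_\alpha$. Near a general point
$x$ we identify $\wt X$ with $X$. The leaves through $x$ are then the $d$
distinct tori $L_\alpha$ of the family which contain $x$.

The next two lemmas and Proposition \ref{monodromy} follow the argument of Hwang
and Weiss \cite{HW}. We give the proofs, since $X$ is singular here.

\begin{lemma}\label{action}
Let $\Sigma'\subset\Sigma$ and $\alpha\in\Sigma'$. Near a general point:
\begin{enumerate}[$(i)$]
\item the leaves of $\bigcap_{\beta\in\Sigma'}\ma F_\beta$ are open subsets of
translates of abelian subvarieties of the tori $L_\alpha$, whose first homology
groups are locally constant in $H_1(L_\alpha,\Z)$;
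\item the distribution $\sum_{\beta\in\Sigma'}\ma F_\beta$ is integrable.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a general point $x$, the map $(p_\beta)_{\beta\in\Sigma'}$ has constant
rank. So the leaf through $x$ is open in an irreducible component $C$ of
$\bigcap_{\beta\in\Sigma'} L_\beta$, and near $x$ its tangent bundle is the kernel
of
$$T_{L_\alpha|C}\longrightarrow\bigoplus_{\beta\in\Sigma'}N_{L_\beta|C}.$$
This is a map between trivial bundles on a complete variety, hence it is
constant. So $C$ is a translate of an abelian subvariety of $L_\alpha$. The
subspace $H_1(C,\R)\subset H_1(L_\alpha,\R)$ is rational and varies continuously
with $x$, which gives $(i)$.

For a locally constant class $\gamma\in H_1(L_v,\Z)$, integration of $e^*\sigma$
along $\gamma$ gives a closed holomorphic $1$-form $\lambda_\gamma$ on an open
subset of $V$. Up to sign, $p^*\lambda_\gamma$ is the contraction of $e^*\sigma$
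with the constant vertical vector field defined by the period $\gamma$. For
$\gamma\in H_1(C,\Z)$ these vector fields span $\bigcap\ma F_\beta$. So its
orthogonal $\sum\ma F_\beta$ is the common kernel of the closed forms
$p_\alpha^*\lambda_\gamma$.
\end{proof}

\begin{lemma}\label{separate}
Let $\alpha\neq\beta$ in $\Sigma$. The general leaf of $\ma F_\alpha+\ma F_\beta$
is algebraic, and its images by $p_\alpha$ and by $p_\beta$ have different
closures in $V$. In particular $\ma F_\alpha\cap\ma F_\beta\neq 0$.
\end{lemma}
\begin{proof}
Let $k<n$ be the rank of $\ma F_\alpha\cap\ma F_\beta$. The image by $p_\beta$ of
a general leaf of $\ma F_\alpha$ has dimension $n-k$. Its inverse image by
$p_\beta$ has dimension $2n-k$, and contains an open subset of a leaf of
$\ma F_\alpha+\ma F_\beta$. So the general leaf is open in a subvariety
$\wt W\subset\wt X$ of dimension $2n-k$. Let $W\subset X$ be its image.

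Suppose that $p_\alpha(\wt W)$ and $p_\beta(\wt W)$ have the same closure, and let
$T$ be its smooth locus, of dimension $n-k$. Then $Z_T:=p^{-1}(T)$ is smooth, and
$e\colon Z_T\to W$ is dominant and unramified. Its lift to the normalization of
$W$ is therefore \'etale, with image in the smooth locus. So it lifts to an
\'etale morphism $Z_T\to\widehat W$ to a projective resolution of $W$. In this
way the tori $L_t$, $t\in T$, form a connected family of submanifolds of
$\widehat W$. By \eqref{disjoint}, the square of their cohomology class is zero.

On the other hand, $Z_T\times_{\widehat W}Z_T$ is smooth of pure dimension
$2n-k$. It dominates $T\times T$, because the general fibers of
$(p_\alpha,p_\beta)\colon\wt W\dasharrow T\times T$ have dimension $k$. So for
general $t,t'\in T$ the tori $L_t$ and $L_{t'}$ meet in $\widehat W$, and their
intersection is smooth of the expected dimension $k$. Its class is non-zero, a
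contradiction.

Finally, if $k=0$, both images would be dense in $V$.
\end{proof}

We need the following result on finite groups, which Hwang and Weiss deduce from
Wielandt's criterion for subnormality \cite[Theorem 2.4]{HW}.

\begin{enumerate}[(a)]\setcounter{enumi}{5}
\item Let a finite group $G$ act transitively on a set $\Sigma$ with at least two
elements. Let $H_\alpha$, $\alpha\in\Sigma$, be subgroups such that $H_\alpha$
fixes $\alpha$ and $H_{g\alpha}=gH_\alpha g^{-1}$. Assume that any two distinct
elements $\alpha,\beta$ lie in different orbits of
$\langle H_\alpha,H_\beta\rangle$. Then the subgroup generated by all the
$H_\alpha$'s is not transitive on $\Sigma$.
\end{enumerate}

\begin{prop}\label{monodromy}
Assume that $d>1$. Then there exists a finite Galois cover $X_1\to X$, with $X_1$
normal, such that:
\begin{enumerate}[$(i)$]
\item the components of $Z\times_XX_1$ have degree less than $d$ over $X_1$;
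\item the branch divisor of $X_1\to X$ is disjoint from $L_v$ for general $v$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $H_\alpha\subset G$ be the stabilizer of a general leaf of $\ma F_\alpha$.
Equivalently, $H_\alpha$ is the subgroup which fixes all rational first integrals
of $\ma F_\alpha$. It fixes $\alpha$, and $H_{g\alpha}=gH_\alpha g^{-1}$.

An element $g\in\langle H_\alpha,H_\beta\rangle$ fixes all rational first
integrals of $\ma F_\alpha+\ma F_\beta$, so it preserves the closure $\wt W$ of a
general leaf. If $g\alpha=\beta$, then
$p_\beta(\wt W)=p_\alpha(g^{-1}\wt W)=p_\alpha(\wt W)$, and Lemma \ref{separate}
gives $\alpha=\beta$. So by (f), the normal subgroup $N$ generated by the
$H_\alpha$'s is not transitive on $\Sigma$. Set $X_1:=\wt X/N$. The degrees in
$(i)$ are the cardinalities of the orbits of $N$, hence less than $d$.

For general $v$, each component of the inverse image of $L_v$ in $\wt X$ is the
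closure of a general leaf of some $\ma F_\alpha$. Its stabilizer lies in $N$, so
$X_1\to X$ is a trivial covering over a dense Zariski open subset of $L_v$. If a
component $R$ of the branch divisor met the general $L_v$, then $e^{-1}(R)$ would
dominate $V$. By generic smoothness $L_v$ would meet $R$ transversally at a
general point of $R$. The restriction of the cover to $L_v$ would have
non-trivial monodromy there, which is impossible.
\end{proof}

The foliation $\ma A:=\bigcap_{\alpha\in\Sigma}\ma F_\alpha$ is invariant under
$G$, so it comes from a foliation on $X$. We will argue differently according to
whether it is zero.

\begin{prop}\label{dichotomy}
\begin{enumerate}[$(i)$]
\item The general leaves of $\ma A$ on $X$ are the general fibers of an almost
holomorphic fibration.
\item Assume that $\ma A=0$. If $D$ is an effective Cartier divisor on $X$,
disjoint from $L_v$ for general $v$, then $\kappa_\sigma(D)=0$.
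\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{action} $(i)$ and analytic continuation, on a neighborhood of a
general $L_v$ the foliation $\ma A$ is given by the translates of a smooth family
of abelian subvarieties. So its general leaves are algebraic, and the rational
map $X\dasharrow\Chow(X)$ which sends a point to its leaf is holomorphic on this
neighborhood. This gives $(i)$.

For $(ii)$, fix a very ample divisor $A$ and set $c:=A^n\cdot L$. A non-zero
section of $A_{|L_v}$ vanishes to order at most $c$ at any point. Let
$s\in H^0(X,mD+A)$ be non-zero, let $L_v$ be disjoint from $D$, and let $k$ be the
order of vanishing of $s$ along $L_v$. The leading term of $s$ is a non-zero
section of $\operatorname{Sym}^kN_{L_v}^*\otimes A_{|L_v}$, which is a direct sum
of copies of $A_{|L_v}$. At $y\in L_v$ it vanishes to order at least
$\mult_ys-k$. Hence
$$\mult_zs\geq k\geq\mult_ys-c\quad\text{for all }y,z\in L_v.$$

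Since $\ma A=0$, the $\ma F_\alpha$'s span the tangent space at a fixed general
point $x$. Composing the flows of $2n$ suitable vector fields, we can join $x$ to
any nearby point by a chain of $2n$ tori disjoint from $D$. As $s$ is not
identically zero, $\mult_xs\leq 2nc$. So $h^0(X,mD+A)$ is bounded independently
of $m$.
\end{proof}

Part $(ii)$ is an elementary analogue of a result of \cite[\S 9]{BDPP} on
connecting families of curves. In contrast with the case of hyperk\"ahler
manifolds, both $d>1$ and $\ma A=0$ do occur on primitive varieties.

\begin{example}\label{cyclic}
Let $n\geq 3$, and let $S$ be a projective K3 surface with two different elliptic
fibrations $f$ and $f'$, for instance the Kummer surface of a product of elliptic
curves. Let $\Z/n$ permute cyclically the factors of $S^n$, and set
$X:=S^n/(\Z/n)$. This is a primitive symplectic variety with quotient
singularities. The fixed locus of a non-trivial element has codimension at least
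four, so $X$ is terminal by the Reid--Tai criterion.

Take distinct smooth fibers $E_1,\dotsc,E_{n-1}$ of $f$ and a smooth fiber $E'$
of $f'$, and set
$$F:=E_1\times\cdots\times E_{n-1}\times E'\subset S^n.$$
Let $g\neq 0$ in $\Z/n$. Since $n\geq 3$, there is a position where neither $F$
nor $gF$ has the factor $E'$. There they have distinct fibers of $f$, so
$F\cap gF=\emptyset$. Hence $F$ maps isomorphically onto a Lagrangian torus
$L\subset X_{\reg}$.

The $n$ cyclic permutations of $f\times\cdots\times f\times f'$ are different
fibrations of $S^n$. Thus $d(X,L)=n$, $X_L=S^n$ and $\ma A=0$. In particular $L$
is not a fiber of any fibration of $X$, even an almost holomorphic one.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absence of ramification: proof of Theorem \ref{main}}

\noindent The main point is the following statement.
\begin{equation}\label{star}
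X_L\to X\text{ is quasi-\'etale.}
\end{equation}
We prove it by induction on $n$ and, for fixed $n$, on $d$. It is clear if $d=1$,
so we assume $d>1$. We may take $L$ general in its family and, by Remark
\ref{cover}, we may assume that $X=Y_0\times\cdots\times Y_r$ is split.

\medskip

\noindent\emph{Step 1: \eqref{star} holds if $X=X'\times X''$, with both factors
of positive dimension and $\sigma=\sigma'+\sigma''$, and if $\sigma'$ vanishes on
$L$.}

The form $\sigma''$ also vanishes on $L$, so the two projections $L'$ and $L''$
of $L$ are isotropic. Counting dimensions, $L=L'\times L''$. Then $L'$ and $L''$
are Lagrangian tori, the deformations of $L$ are the products of their
deformations, and $X_L=X'_{L'}\times X''_{L''}$. We conclude by induction on $n$.

\medskip

\noindent\emph{Step 2: \eqref{star} holds if $\ma A\neq 0$.}

By Proposition \ref{dichotomy} $(i)$ and Lemma \ref{product}, a general leaf of
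$\ma A$ is a product $C_0\times\cdots\times C_r$ of isotropic subvarieties. By
Theorem \ref{holo} and (c), for $i\geq 1$ the factor $C_i$ is either a point or a
general fiber of a Lagrangian fibration $f_i$ of $Y_i$.

Suppose that the second case occurs for some $i$. At a general point of $L$, the
Lagrangian subspace $T_L$ contains $T_{C_i}$, so it is orthogonal to $T_{C_i}$.
Hence $L$ projects into a fiber of $f_i$, and $\sigma_i$ vanishes on $L$. Since
$d>1$ we have $X\neq Y_i$, and Step 1 applies.

Otherwise $\dim C_0>0$. Write $X=Y_0\times X'$. Here $X'$ is not a point, since
$d=1$ on an abelian variety. After a translation, $L$ projects onto an abelian
subvariety $A\subset Y_0$. As $L$ is Lagrangian, at every point of $L$ the space
$T_L\cap T_{Y_0}$ is the orthogonal of $T_A$ in $T_{Y_0}$, and it is non-zero. So
the components of the fibers of $L\to X'$ are translates of a non-zero abelian
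subvariety $K\subset A$ with $T_K=T_A^\perp$. Then $L/K$ is a Lagrangian torus in
the split symplectic variety $(A/K)\times X'$, which has dimension less than $2n$.

By induction \eqref{star} holds for $L/K$. By Lemma \ref{galois}, its general
deformations lift to the general fibers of an almost holomorphic fibration on a
product of covers of the factors. These fibers are products, by Lemma
\ref{product}. So the symplectic form of $X'$ vanishes on the general deformation
of $L/K$, hence on $L/K$ and on $L$. Step 1 applies again.

\medskip

From now on we assume that $\ma A=0$. We will not use the splitting of $X$ any
more. We replace $X$ by a small $\Q$-factorialization, which changes neither
\eqref{star}, nor $d$, nor $\ma A$.

\medskip

\noindent\emph{Step 3: there is a birational contraction $X\dasharrow X'$, which
is an isomorphism near $L$, such that $X'_L\to X'$ is quasi-\'etale.}

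Let $X_1\to X$ be given by Proposition \ref{monodromy}, and let $D$ be its branch
divisor. By Proposition \ref{dichotomy} $(ii)$, $\kappa(D)=\kappa_\sigma(D)=0$.
Let $\varphi\colon X\dasharrow X'$ be given by (d). The divisor $\varphi_*D$ is
effective and semiample, of Iitaka dimension zero, so it is zero. Moreover
$\varphi$ is an open immersion outside $D$, in particular near $L$.

The normalization $X_1'$ of $X'$ in $\C(X_1)$ is therefore a quasi-\'etale cover
of $X'$. Let $L_1\subset X_1'$ be a component of the inverse image of $L$. By
Proposition \ref{monodromy} $(i)$ we have $d(X_1',L_1)<d$, so \eqref{star} holds
for $(X_1',L_1)$ by induction. By Remark \ref{cover} it holds for $(X',L)$.

\medskip

\noindent\emph{Step 4: $X_L\to X$ is unramified over every prime divisor
$E\subset X$ contracted by $\varphi$.}

By Lemma \ref{galois}, choose a split Galois quasi-\'etale cover $Y\to X'$ which
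dominates $X'_L$. Let $\Gamma$ be its group, and write again
$Y=Y_0\times\cdots\times Y_r$. The map $p$ gives an almost holomorphic fibration
of $X'_L$, hence one of $Y$. Its general fiber $F$ is a connected component of
the inverse image of some $L_v$. By Lemma \ref{product} and Theorem \ref{holo},
$$F=F_0\times\cdots\times F_r,$$
where $F_0$ is a translate of a Lagrangian abelian subvariety of $Y_0$, and $F_i$
is a general fiber of a Lagrangian fibration $f_i$ of $Y_i$ for $i\geq 1$.

An element of $\Gamma$ which preserves the family of the $F$'s fixes the subfield
$\C(Z)$ of $\C(Y)$. So it is enough to show that this family is preserved by
every element $g\neq 1$ of the inertia group of a valuation of $\C(Y)$ lying over
$E$. Assume that it is not. For general $F$, the tori $F$ and $gF$ are then
different connected components of the inverse image of $L_v$, so
$F\cap gF=\emptyset$.

The form $\sigma$ has rank $2n-2$ at a general point of $E$, and by (a) it is
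pulled back from the center of $E$ on $X'$. So this center has codimension two,
and $g$ fixes pointwise a subvariety of codimension two of $Y$. Group the factors
of $Y$ into blocks, according to the orbits of $g$. The fixed locus of $g$ is the
product of its fixed loci in the blocks. On a block where $g$ is non-trivial,
this locus has codimension at least two, because $g$ is symplectic of finite
order. So $g$ is non-trivial on exactly one block $Y^*$. Its fixed locus there
has codimension two, and the corresponding factor $F^*$ of $F$ satisfies
\begin{equation}\label{block}
F^*\cap gF^*=\emptyset .
\end{equation}
We show that $g$ preserves the family of the $F^*$'s, which is a contradiction.
There are three cases.

\begin{enumerate}[$\circ$]
\item $Y^*=Y_i$ with $i\geq 1$. By \eqref{block} and Lemma \ref{two}, the
fibrations $f_i$ and $f_i\circ g^{-1}$ have the same fibers.

\item $Y^*$ has at least two factors, which $g$ permutes cyclically. The fixed
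locus embeds in one factor. Having codimension two, it forces $Y^*$ to be a
product of two surfaces, say $Y_1\times Y_2$, and
$g(y_1,y_2)=(u^{-1}y_2,uy_1)$ for an isomorphism $u\colon Y_1\to Y_2$. Now
\eqref{block} means that $uF_1\cap F_2=\emptyset$. By Lemma \ref{two},
$f_1\circ u^{-1}$ and $f_2$ have the same fibers, so $g$ preserves the family.

\item $Y^*=Y_0$. Take a fixed point as the origin. The tangent space is an
orthogonal sum $\Lambda_0\oplus\Lambda_1$, where $\Lambda_0$ is the kernel of
$g-1$ and $\Lambda_1$ is its image, of dimension two. Write $F^*=x+T$, and let
$\mathfrak t$ be the tangent space of $T$. Condition \eqref{block} means that
$gx-x\notin T+gT$, hence $\Lambda_1\not\subset\mathfrak t+g\mathfrak t$. In
particular $(g-1)\mathfrak t\neq\Lambda_1$, so $\mathfrak t\cap\Lambda_0$ has
codimension at most one in $\mathfrak t$. It is therefore Lagrangian in
$\Lambda_0$, and $\mathfrak t=(\mathfrak t\cap\Lambda_0)\oplus\lambda$ for a line
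$\lambda\subset\Lambda_1$. As $\lambda+g\lambda\neq\Lambda_1$, we get
$g\lambda=\lambda$, and $gT=T$.
\end{enumerate}
Steps 3 and 4 together prove \eqref{star}.

\medskip

\noindent\emph{Step 5: construction of the fibration.}

Let now $L$ be any Lagrangian torus in any symplectic variety $X$. By
\eqref{star}, $X_L$ is symplectic, and $p\colon Z\to V$ is an almost holomorphic
fibration of it. By Theorem \ref{holo} it is induced by an equidimensional
fibration $f\colon X_L\to B$. The morphism $f$ contracts the general fiber of
$p$, hence every fiber, so it gives a birational morphism $V\to B$. This morphism
is quasi-finite, since the fibers of $f$ have dimension $n$, so it is an open
immersion. Then $Z\to f^{-1}(V)$ is a proper open immersion, hence an
isomorphism. The fiber of $f$ over $[L]\in V$ maps isomorphically onto $L$, and
Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{answer}]
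By Theorem \ref{main} it is enough to show that $d=1$.

Suppose that $X$ is irreducible. By \eqref{star} the Galois closure $\wt X$ is
quasi-\'etale over $X$, so it is primitive. By Theorem \ref{main} each
$\ma F_\alpha$ is tangent to a Lagrangian fibration of $\wt X$. If $F$ is a
general fiber of one of them and $g\in G$, then $F$ and $gF$ are equal or
disjoint, being connected components of the inverse image of some $L_v$. By Lemma
\ref{two}, $g$ preserves this fibration. So $G$ acts trivially on $\Sigma$, and
$d=1$.

Suppose that $X$ is primitive, $n\leq 2$ and $d>1$. By Lemma \ref{separate}, at a
general point the $\ma F_\alpha$'s are distinct Lagrangian subspaces, any two of
which meet non-trivially. So $n=2$. Two of these planes meet in a line $\lambda$
and span $\lambda^\perp$. A third one which does not contain $\lambda$ meets them
in distinct lines, so it lies in $\lambda^\perp$; being Lagrangian, it contains
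$\lambda$ after all. Thus $\ma A$ has rank one. By Proposition \ref{dichotomy}
$(i)$ and Theorem \ref{holo}, the fourfold $X$ has a fibration with
one-dimensional fibers, against (c).
\end{proof}

\end{document}
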